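# Surfaces with holomorphic normalized Abresch–Rosenberg differential: the complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all surfaces in the homogeneous spaces $\mathbb E(\kappa,\tau)$ whose Abresch–Rosenberg differential, in the normalization of Berdinsky–Taimanov and Fernández–Mira, is holomorphic. This settles the two cases left open by Fernández and Mira. In $\mathbb S^2\times\mathbb R$ every such surface has constant mean curvature (CMC). In each Berger sphere with $\kappa>8\tau^2$ there is exactly one exception, up to congruence, coverings and restriction: an immersed torus given by an elementary formula. We also prove that there is no exception in $\widetilde{\mathrm{PSL}}_2(\mathbb R)$, so the non-CMC family reported in that space is empty. No completeness or analyticity is assumed.

## 1. Introduction

Let $\mathbb E(\kappa,\tau)$ be the simply connected homogeneous 3-manifold with 4-dimensional isometry group, base curvature $\kappa$, bundle curvature $\tau$ and unit vertical Killing field $\xi$. Put
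$$c=\kappa-4\tau^2\neq0 .$$
A *surface* is a smooth immersion $\psi:\Sigma\to\mathbb E(\kappa,\tau)$ of a connected oriented 2-manifold without boundary. Let $S$ be its shape operator and $H=\frac12\operatorname{tr}S$. In a conformal parameter $z$, write the metric as $\lambda|dz|^2$ and put $p=\langle S\partial_z,\partial_z\rangle$ and $A=\langle\xi,\partial_z\rangle$. The *normalized Abresch–Rosenberg differential* is
$$\mathcal Q=Q\,dz^2,\qquad Q=2p-\frac{c\,A^2}{H+i\tau}.$$
It is defined everywhere if $\tau\ne0$, and on $\{H\neq0\}$ if $\tau=0$. We call it *holomorphic* if it is holomorphic wherever it is defined.

Abresch and Rosenberg [1, 2] proved that $(H+i\tau)\mathcal Q$, and hence $\mathcal Q$, is holomorphic on every CMC surface. This paper concerns the converse.

### Previous results

Berdinsky and Taimanov [5] proved that in the Heisenberg space $(\kappa=0)$ holomorphy of $\mathcal Q$ implies CMC. Fernández and Mira [7, Theorem 1.1] obtained the following for surfaces with holomorphic $\mathcal Q$.

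- In Berger spheres with $0<\kappa\le8\tau^2$, the surface is CMC.
- In $\mathbb H^2\times\mathbb R$, it is CMC or locally belongs to a family defined by an ODE [7, Example 3.2].
- In $\widetilde{\mathrm{PSL}}_2(\mathbb R)$ $(\kappa<0,\ \tau\neq0)$, it is CMC or locally belongs to a family defined by an overdetermined PDE system. This family is asserted to be nonempty [7, Example 3.3].

They also showed that a closed surface with holomorphic $\mathcal Q$ is CMC, unless possibly $\tau\ne0$ and the surface is a torus. They left open $\mathbb S^2\times\mathbb R$ and the Berger spheres with $\kappa>8\tau^2$. Taimanov's survey [8, §4] also records the undecided case of tori in Berger spheres.

Holomorphy of the original differential $(H+i\tau)\mathcal Q$ is a different condition when $H$ is not constant. Its non-CMC solutions in the product spaces are described in [4] and [3]. Alencar and Rosenberg [3] recently proved that it has none when $\tau\neq0$. For $\mathcal Q$, their paper reports the results of [7], including the two open cases and the exceptional surfaces in $\widetilde{\mathrm{PSL}}_2(\mathbb R)$.

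### Results of this paper

For $\kappa>0$ and $\tau\ne0$ we use the usual model of the Berger sphere (see [9]). It is the unit sphere $\mathbb S^3\subset\mathbb C^2$ with
$$g_\zeta(X,Y)=\frac4\kappa\Big[X\cdot Y+\Big(\frac{4\tau^2}{\kappa}-1\Big)(X\cdot i\zeta)(Y\cdot i\zeta)\Big],\qquad \xi_\zeta=\frac{\kappa}{4\tau}\,i\zeta,$$
where the dot is the Euclidean product of $\mathbb R^4$. When $\kappa>8\tau^2$, put
$$a=\sqrt{\frac{\kappa}{2(\kappa-4\tau^2)}},\qquad b=\sqrt{\frac{\kappa-8\tau^2}{2(\kappa-4\tau^2)}},$$
so that $a^2+b^2=1$. On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ define
$$\Psi(x,y)=\big(ae^{iy}\cos x-b\sin x,\ \ ae^{iy}\sin x+b\cos x\big).\tag{1}$$

**Theorem 1.** *Let $\psi:\Sigma\to\mathbb E(\kappa,\tau)$ be a surface with holomorphic $\mathcal Q$ and nonconstant $H$. Then one of the following holds.*

**(A)** *$\tau\ne0$, $\kappa>8\tau^2$, and $\psi=\Phi\circ\Psi\circ h$, where $\Phi$ is an ambient isometry and $h:\Sigma\to\mathbb T^2$ is a local isometry of the induced metrics.*

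**(B)** *$\tau=0$ and $\kappa<0$. After scaling to $\kappa=-1$, the lift of $\psi$ to the universal cover of $\Sigma$ equals $\Phi\circ\psi_{C,I}\circ h$. Here $\Phi$ is an ambient isometry, $h$ is a local isometry, and $\psi_{C,I}$ is one of the complete surfaces defined by (16) below.*

*Conversely, $\Psi$ and all the $\psi_{C,I}$ are immersions with holomorphic $\mathcal Q$ and nonconstant $H$.*

**Corollary 2.**

1. *Holomorphy of $\mathcal Q$ characterizes the CMC surfaces of $\mathbb E(\kappa,\tau)$ if and only if either $\tau\neq0$ and $\kappa\le8\tau^2$, or $\tau=0$ and $\kappa>0$. In particular it does so in $\mathbb S^2\times\mathbb R$ and in $\widetilde{\mathrm{PSL}}_2(\mathbb R)$.*
2. *Up to congruence, the closed non-CMC surfaces with holomorphic $\mathcal Q$ are exactly the finite covers of the tori (1).*
3. *In every $\mathbb E(\kappa,\tau)$, a closed embedded surface with holomorphic $\mathcal Q$ is CMC.*

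The following parts are new.

- Rigidity holds in $\mathbb S^2\times\mathbb R$.
- A non-CMC example exists, and is unique, in each Berger sphere with $\kappa>8\tau^2$. Thus the constant $8$ in [7] is sharp, and tori cannot be included in its result on closed surfaces. The theorem of [3] also fails for $\mathcal Q$ in these spaces.
- Rigidity holds in $\widetilde{\mathrm{PSL}}_2(\mathbb R)$. This corrects the existence claim of [7, Example 3.3]. Section 7 locates the error and confirms the correction by a second argument.

In $\mathbb H^2\times\mathbb R$ the local classification is due to [7]. There we add the global statement: the examples extend to complete surfaces, and they cannot be glued to CMC pieces.

We start from the pointwise condition found in [7]. We then study the integrability conditions in a frame adapted to $\nabla H$, a standard strategy also used in [3]. The only external result on $\mathbb E(\kappa,\tau)$ that the proof needs is Daniel's fundamental theorem for surfaces.

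## 2. Preliminaries

Let $N$ be the unit normal, let $JX=N\times X$ be the complex structure of $\Sigma$, and let $K$ be the Gauss curvature. Write $\xi=T+uN$ with $T$ tangent, and put $B=S-\tau J$. Then $\det B=\det S+\tau^2$. By Daniel [6], every surface satisfies
$$|T|^2+u^2=1,\qquad \nabla_XT=uBX,\qquad du(X)=-\langle BX,T\rangle,\tag{2}$$
$$K=\det B+cu^2,\qquad (\nabla_XS)Y-(\nabla_YS)X=cu\big(\langle Y,T\rangle X-\langle X,T\rangle Y\big).\tag{3}$$

**Fundamental theorem** [6, Theorem 4.3]. *On a simply connected oriented Riemannian surface, data $(S,T,u)$ with $S$ symmetric that satisfy (2) and (3) are induced by an isometric immersion into $\mathbb E(\kappa,\tau)$. This immersion is unique up to an ambient isometry.*

Let $\mathrm{vol}$ be the area form and $T^\flat=\langle T,\cdot\rangle$. The trace and the skew part of $\nabla T=uB$ give
$$\operatorname{div}T=2uH,\qquad dT^\flat=-2\tau u\,\mathrm{vol}.\tag{4}$$

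Holomorphy of $\mathcal Q$ is preserved by rescaling the ambient metric. Reversing $N$ and the orientation of $\Sigma$ replaces $\mathcal Q$ by $-\overline{\mathcal Q}$. Reversing the orientations of both $\Sigma$ and the ambient space replaces $(\tau,\mathcal Q)$ by $(-\tau,\overline{\mathcal Q})$. Both operations preserve holomorphy, so we assume $\tau\ge0$.

Throughout, we write
$$k=\tfrac12\sqrt{|c|},\qquad w=H+i\tau,\qquad s=|T|,\qquad V=HT+\tau JT .$$
The next lemma is a real form of a computation in [7].

**Lemma 3.** *$\mathcal Q$ is holomorphic if and only if, at every point where $dH\neq0$ and $w\ne0$,*
$$H^2+\tau^2=k^2s^2\qquad\text{and}\qquad
\begin{cases}\nabla H\parallel V&\text{if }c<0,\\ \nabla H\perp V&\text{if }c>0.\end{cases}\tag{5}$$

*Proof.* In a conformal parameter, (2) and (3) give
$$A_{\bar z}=\tfrac12\lambda uw,\qquad p_{\bar z}=\tfrac12\lambda(H_z+cuA),\qquad u_z=-\bar wA-\frac{2p\bar A}{\lambda}.\tag{6}$$
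The first two identities yield
$$Q_{\bar z}=\lambda H_z+\frac{cA^2}{w^2}H_{\bar z}.$$
This vanishes where $dH=0$. At a point where $dH\ne0$, choose $z$ so that $\lambda=1$ and $A=s/2$ there, and write $H_{\bar z}=|H_{\bar z}|e^{i\vartheta}$. Then $Q_{\bar z}=0$ is equivalent to
$$w^2=-\tfrac c4s^2e^{2i\vartheta}.$$
The moduli agree exactly when $|w|=ks$. In that case $T\neq0$, the angle from $T$ to $\nabla H$ is $\vartheta$, and the angle from $T$ to $V$ is $\arg w$. Comparing arguments gives the second condition. ∎

## 3. The torus

When $\kappa>8\tau^2$, put $r=\sqrt{k^2-\tau^2}=\frac12\sqrt{\kappa-8\tau^2}$.

**Proposition 4.** *Let $\kappa>8\tau^2>0$. Then $\Psi$ is an immersion with holomorphic $\mathcal Q$ and mean curvature*
$$H=-\frac{\tau r\sin y}{D},\qquad D=\sqrt{k^2-r^2\sin^2y}.$$
*The circles $y=0$ and $y=\pi$ have the same image. Every other point of the image has exactly one preimage.*

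*Proof.* The statement is invariant under scaling, so take $\kappa=4$. Then
$$k^2=1-\tau^2,\qquad a^2=\frac1{2k^2},\qquad b^2=\frac{r^2}{2k^2},$$
$$g(X,Y)=X\cdot Y-k^2(X\cdot i\zeta)(Y\cdot i\zeta),\qquad g(\xi,X)=\tau\,X\cdot i\zeta .$$

We have $\Psi(x,y)=R_x(ae^{iy},b)$, where $R_x\in SO(2)\subset U(2)$ is the real rotation by the angle $x$. Since $R_x$ is unitary, inner products can be computed at $x=0$. There
$$\Psi_x=(-b,ae^{iy}),\qquad\Psi_y=(iae^{iy},0),\qquad i\Psi=(iae^{iy},ib).$$
Hence
$$\Psi_x\cdot\Psi_x=1,\qquad \Psi_x\cdot\Psi_y=ab\sin y,\qquad\Psi_y\cdot\Psi_y=a^2,$$
$$\Psi_x\cdot i\Psi=2ab\sin y,\qquad\Psi_y\cdot i\Psi=a^2 .$$
Using $2k^2a^2=1$ and $2ab=r/k^2$, we obtain
$$\Psi^*g=\frac{D^2}{k^2}\,dx^2+\frac{dy^2}{4k^2},\qquad T^\flat=\frac{\tau}{k^2}\Big(r\sin y\,dx+\frac12\,dy\Big).$$
Since $D\ge\tau>0$, the map $\Psi$ is an immersion.

Orient $\mathbb T^2$ by the orthonormal frame $F_1=(k/D)\partial_x$, $F_2=2k\,\partial_y$. Then
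$$T=\frac{\tau r\sin y}{kD}F_1+\frac\tau kF_2,\qquad s=\frac\tau D,\qquad \mathrm{vol}=\frac{D}{2k^2}\,dx\wedge dy,$$
$$dT^\flat=-\frac{2\tau r\cos y}{D}\,\mathrm{vol},\qquad \operatorname{div}T=\frac{2\tau D_y}{D}=-\frac{2\tau r^2\sin y\cos y}{D^2}.$$
By (4),
$$u=\frac{r\cos y}{D},\qquad H=-\frac{\tau r\sin y}{D}.$$
The formula for $H$ follows first where $\cos y\neq0$, and then everywhere by continuity.

Now $H^2+\tau^2=\tau^2k^2/D^2=k^2s^2$, and
$$\langle V,F_2\rangle=\frac{H\tau}{k}+\frac{\tau^2r\sin y}{kD}=0 .$$
Since $\nabla H$ is a multiple of $F_2$ and $c>0$, Lemma 3 shows that $\mathcal Q$ is holomorphic.

Finally, the coordinates $(\zeta_1,\zeta_2)$ of $\Psi(x,y)$ satisfy
$$\zeta_1^2+\zeta_2^2=a^2e^{2iy}+b^2,\qquad\operatorname{Im}(\zeta_1\bar\zeta_2)=ab\sin y .$$
So $\Psi(x,y)=\Psi(x',y')$ forces $y=y'$ or $\{y,y'\}=\{0,\pi\}$. If $y=y'$, then $R_{x-x'}$ fixes a nonzero vector, and so $x=x'$. The circles $y=0$ and $y=\pi$ are both mapped onto $\mathbb S^3\cap\mathbb R^2$. ∎

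**A direct check.** One can also compute $\mathcal Q$ without Lemma 3. Keep $\kappa=4$ and use the conformal parameter $z=x+i\int dy/(2D)$. Then
$$\lambda=\frac{D^2}{k^2},\qquad A=-\frac{Dw}{2k^2},\qquad u_z=-\frac{i\tau H}{D}.$$
The last identity in (6) gives $2p=-(2i\tau H+\tau^2)/\bar w$, while $cA^2/w=\tau^2/\bar w$. Therefore $\mathcal Q=-2i\tau\,dz^2$.

## 4. Local analysis

### The adapted frame

Consider an open subset of a surface on which $H^2+\tau^2=k^2s^2>0$. Write
$$u=\cos\theta,\qquad s=\sin\theta\quad(0<\theta<\pi),\qquad w=ks\,e^{i\varphi},$$
with $\varphi$ defined locally. We use two positive orthonormal frames:
$$e_1=\frac Ts,\quad e_2=Je_1;\qquad E_1=\frac V{|V|}=\cos\varphi\,e_1+\sin\varphi\,e_2,\quad E_2=JE_1 .$$
Let $\eta_1,\eta_2$ be the coframe dual to $E_1,E_2$. The Hodge star satisfies $*\eta_1=\eta_2$ and $*\eta_2=-\eta_1$.

Let $\omega=\langle\nabla E_1,E_2\rangle=\omega_1\eta_1+\omega_2\eta_2$. Then $d\eta_j=\omega_j\,\mathrm{vol}$, so for any functions $\mu_1,\mu_2$,
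$$d(\mu_1\eta_1+\mu_2\eta_2)=\big(E_1\mu_2-E_2\mu_1+\mu_1\omega_1+\mu_2\omega_2\big)\,\mathrm{vol}.\tag{7}$$
Define
$$\alpha=\frac{d\theta}{\sin\theta},\qquad\gamma=-{*\alpha}+2k\,\eta_2 .$$

**Lemma 5.** *On such an open set,*
$$BX=s\big(\alpha(X)e_1+\gamma(X)e_2\big).\tag{8}$$
*Where also $uH\ne0$, put $t=\tau/H$. There we have*
$$d\alpha=0,\qquad d\gamma=-cu\,\mathrm{vol},\qquad\omega=u(\gamma-t\alpha),\tag{9}$$
$$du=-s^2\alpha,\qquad dH=\frac{k^2s^2u}{H}\,\alpha,\qquad d(ut)=-t(1+u^2t^2)\,\alpha.\tag{10}$$

*Proof.* The last equation in (2) says that $\langle B\,\cdot\,,e_1\rangle=d\theta$. Put $\beta=\langle B\,\cdot\,,e_2\rangle$. Since $\operatorname{tr}B=2H$ and $\langle Be_1,e_2\rangle-\langle Be_2,e_1\rangle=-2\tau$, we have
$$\beta(e_1)=e_2\theta-2\tau,\qquad\beta(e_2)=2H-e_1\theta .$$
As $-\tau e_1+He_2=ksE_2$, this reads $\beta=-{*d\theta}+2ks\,\eta_2=s\gamma$. This proves (8).

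Let $\omega^0=\langle\nabla e_1,e_2\rangle$. The $e_2$-component of $\nabla T=uB$ gives $\omega^0=u\gamma$. Hence
$$-K\,\mathrm{vol}=d\omega^0=-d\theta\wedge\beta+u\,d\gamma=-\det B\,\mathrm{vol}+u\,d\gamma .$$
Where $u\ne0$, the Gauss equation in (3) now gives $d\gamma=-cu\,\mathrm{vol}$.

Differentiating $ks\sin\varphi=\tau$ gives $d\varphi=-ut\,\alpha$. Since $\omega=\omega^0+d\varphi$, the formula for $\omega$ follows. The form $\alpha$ is closed by its definition.

The first two formulas in (10) follow by differentiating $u=\cos\theta$ and $H^2+\tau^2=k^2\sin^2\theta$. Since $k^2s^2/H^2=1+t^2$, the second gives $dt=-ut(1+t^2)\alpha$. The third then follows from $s^2+u^2=1$. ∎

### The integrability conditions

Assume now that $\mathcal Q$ is holomorphic and $H$ is not constant. Put
$$U=\{dH\ne0,\ H\neq0\}.$$
This open set is dense in $\{dH\neq0\}$, so it is nonempty.

By Lemma 3, the frames above are defined on $U$, and $H\,dH=k^2su\,d\theta$ there. Thus $u\neq0$ and $\alpha\neq0$ everywhere on $U$, and all of Lemma 5 applies.

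**Proposition 6.**

1. *If $c<0$, then $\tau=0$. Moreover, on $U$,*
$$\alpha=\rho\,\eta_1,\qquad d\rho=u\rho(\rho-4k)\,\eta_1\tag{11}$$
*for a nowhere vanishing function $\rho$.*
2. *If $c>0$, then $\tau\ne0$ and $\kappa>8\tau^2$. Moreover, on $U$,*
$$\alpha=\frac{2kH}{\tau}\,\eta_2,\qquad d(s\eta_1)=0.\tag{12}$$

*Proof.* We work on $U$ and write $\rho_j=E_j\rho$.

**Case $c=-4k^2$.** By (5) and (10), $\alpha=\rho\eta_1$ with $\rho\ne0$. In particular $E_2u=E_2t=0$. We have
$$\gamma=(2k-\rho)\eta_2,\qquad\omega_1=-ut\rho,\qquad\omega_2=u(2k-\rho).$$
By (7), the equations $d\alpha=0$ and $d\gamma=4k^2u\,\mathrm{vol}$ become
$$\rho_2=-ut\rho^2,\qquad\rho_1=u\rho(\rho-4k).\tag{13}$$
Equivalently,
$$d(1/\rho)=u\,(4k/\rho-1)\,\eta_1+ut\,\eta_2 .$$
This form is closed, so (7) and (10) give
$$0=-t(1+u^2t^2)\rho-4ku^2t-u^2t(4k-\rho)+u^2t(2k-\rho)=-t\big[(1+u^2t^2)\rho+6ku^2\big].$$

Suppose $\tau\neq0$. Then $t\ne0$, so $\rho=-6ku^2/(1+u^2t^2)$. Hence $\rho_2=0$, whereas (13) gives $\rho_2=-ut\rho^2\neq0$. This contradiction shows that $\tau=0$. Then $t=0$, and (13) is (11).

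**Case $c=4k^2$.** Now $\alpha=\rho\eta_2$ with $\rho\neq0$, and $E_1u=E_1t=0$. We have
$$\gamma=\rho\eta_1+2k\eta_2,\qquad\omega_1=u\rho,\qquad\omega_2=u(2k-t\rho).$$
The equations $d\alpha=0$ and $d\gamma=-4k^2u\,\mathrm{vol}$ become
$$\rho_1=u\rho(t\rho-2k),\qquad\rho_2=u(\rho^2-2kt\rho+8k^2).\tag{14}$$
Differentiating these with the help of (10), we get
$$E_1\rho_2=2u(\rho-kt)\rho_1,$$
$$E_2\rho_1=-t(1+u^2t^2)\rho^3+2ks^2\rho^2+2u(t\rho-k)\rho_2 .$$
By (7), the identity $d(d\rho)=0$ therefore reads
$$u(3\rho-2kt)\rho_1+u(4k-3t\rho)\rho_2+t(1+u^2t^2)\rho^3-2ks^2\rho^2=0 .$$
Substituting (14) and $s^2=1-u^2$ gives
$$t(1+u^2t^2)\rho^3+2k(2u^2t^2-1)\rho^2-28k^2u^2t\,\rho+32k^3u^2=0 .$$

Along an integral curve of $E_1$, the functions $u$ and $t$ are constant. So along this curve $\rho$ is a root of a fixed polynomial. The polynomial is nonzero, because its constant term is $32k^3u^2\neq0$. By continuity, $\rho$ is constant along the curve.

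Thus $\rho_1=0$ on $U$, and (14) gives $t\rho=2k$. This forces $\tau\neq0$ and $\rho=2kH/\tau$. Moreover $k^2\ge k^2s^2=H^2+\tau^2>\tau^2$, which says that $\kappa>8\tau^2$.

Finally, $ds=us\,\alpha$, so (7) gives $d(s\eta_1)=(-us\rho+s\omega_1)\,\mathrm{vol}=0$. ∎

Proposition 6 shows that non-CMC surfaces with holomorphic $\mathcal Q$ can occur only in the spaces listed in (A) and (B). It remains to identify them globally.

## 5. Uniqueness in the Berger spheres

Let $\kappa>8\tau^2>0$, and let $\psi$ have holomorphic $\mathcal Q$ and nonconstant $H$. By (5), (10) and (12), the following hold on $U$:
$$H^2+k^2u^2=r^2,\qquad dH=\frac{2k^3s^2u}{\tau}\,\eta_2,\qquad du=-\frac{2ks^2H}{\tau}\,\eta_2,\qquad d(s\eta_1)=0.\tag{15}$$

**Step 1: (15) holds on all of $\Sigma$.** On $\overline U$ we have $k^2s^2=H^2+\tau^2\ge\tau^2$. So the frame $E_1=V/|V|$, $E_2=JE_1$ is smooth on a neighbourhood of $\overline U$. By continuity, (15) and all its derivatives hold on $\overline U$.

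Suppose $\overline U\ne\Sigma$. Since $\Sigma$ is connected, some point $q\in\overline U$ is a limit of points of the open set $\Sigma\setminus\overline U$. On that set $dH=0$. Hence the first and second derivatives of $H$ vanish at $q$.

By (15), $u(q)=0$ and $H(q)=\pm r\neq0$. But then, at $q$,
$$E_2E_2H=\frac{2k^3s^2}{\tau}\,E_2u=-\frac{4k^4s^4H}{\tau^2}\ne0,$$
a contradiction. So $\overline U=\Sigma$.

**Step 2: a normal form for the data.** Let $\widetilde\Sigma$ be the universal cover. By (15), there are real functions $\sigma$ and $v$ on $\widetilde\Sigma$ with
$$H+iku=re^{i\sigma},\qquad dv=s\,\eta_1 .$$
The middle two equations in (15) give $d\sigma=-(2k^2s^2/\tau)\,\eta_2$. Thus
$$\delta_\psi=(\sigma,v):\widetilde\Sigma\to\mathbb R^2$$
is a local diffeomorphism, and
$$H=r\cos\sigma,\qquad u=\frac rk\sin\sigma,\qquad s=\sqrt{1-u^2},\qquad\eta_1=\frac{dv}{s},\qquad\eta_2=-\frac{\tau\,d\sigma}{2k^2s^2}.$$

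These formulas determine the metric, the orientation, $u$ and the frame $E_1,E_2$. They also determine $e^{i\varphi}=w/(ks)$, and hence $e_1$, $e_2$ and $T$. By (8) they determine $S$.

So the metric, the orientation and $(S,T,u)$ are the pullbacks under $\delta_\psi$ of fixed data on $\mathbb R^2$. These data depend only on $\kappa$ and $\tau$.

**Step 3: comparison with $\Psi$.** By Proposition 4, Steps 1 and 2 apply to $\Psi$. The universal cover of $\mathbb T^2$ is complete, so the local isometry $\delta_\Psi$ is a covering of $\mathbb R^2$. It is therefore a diffeomorphism.

Let $\tilde h:\widetilde\Sigma\to\mathbb T^2$ be $\delta_\Psi^{-1}\circ\delta_\psi$ followed by the projection to $\mathbb T^2$. The lift $\tilde\psi$ of $\psi$ and the immersion $\Psi\circ\tilde h$ induce the same data on $\widetilde\Sigma$. By the fundamental theorem,
$$\tilde\psi=\Phi\circ\Psi\circ\tilde h$$
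for some ambient isometry $\Phi$.

If $\Gamma$ is a deck transformation of $\widetilde\Sigma$, then $\Psi\circ\tilde h\circ\Gamma=\Psi\circ\tilde h$. By the last part of Proposition 4, $\tilde h\circ\Gamma=\tilde h$ on the set $\tilde h^{-1}\{\sin y\neq0\}$. This set is dense, so the equality holds everywhere. Hence $\tilde h$ descends to a local isometry $h:\Sigma\to\mathbb T^2$. This proves (A).

## 6. The space $\mathbb H^2\times\mathbb R$

Scale so that $\kappa=-1$. Then $c=-1$ and $k=\frac12$.

### The models

For $C\in\mathbb R$ put
$$f(\theta)=\sin\theta\,(2+C\sin\theta),$$
and let $I$ be a component of $\{\theta\in(0,\pi):f(\theta)\neq0\}$. On $I\times\mathbb R$, with coordinates $(\theta,v)$, take the positive frame $e_1=f\partial_\theta$, $e_2=|f|^{1/2}\partial_v$ and the data
$$\frac{d\theta^2}{f^2}+\frac{dv^2}{|f|},\qquad u=\cos\theta,\qquad T=\sin\theta\,e_1,\qquad Se_1=fe_1,\qquad Se_2=(\sin\theta-f)e_2.\tag{16}$$

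We check (2) and (3). Put $s=\sin\theta$ and $m=1+Cs$. Then
$$f=s(1+m),\qquad s-f=-sm,\qquad f_\theta=2um .$$
The connection form of this frame is $\omega=-\frac12f_\theta\,\eta_2=-um\,\eta_2$. Hence $\nabla T=u\,d\theta\otimes e_1+s\,\omega\otimes e_2=uS$. The other two equations in (2) are immediate.

The Gauss equation holds because
$$K=f\,(um)_\theta-u^2m^2=-fsm-u^2=\det S-u^2 .$$
The Codazzi equation holds because
$$(\nabla_{e_1}S)e_2-(\nabla_{e_2}S)e_1=\big[fu(1-2m)-um(s-2f)\big]e_2=us\,e_2 .$$

The fundamental theorem gives an immersion $\psi_{C,I}:I\times\mathbb R\to\mathbb H^2\times\mathbb R$. Its mean curvature $H=\frac12\sin\theta$ is nonconstant, and $\nabla H\parallel T$. By Lemma 3, $\mathcal Q$ is holomorphic.

The smooth function $f$ vanishes at both ends of $I$, so $\int d\theta/|f|$ diverges at both ends. The metric is thus a warped product of two complete lines, and is complete.

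### Uniqueness

Let $\psi$ have holomorphic $\mathcal Q$ and nonconstant $H$. Choose $N$ so that $H>0$ somewhere on $U$. Let $W$ be the open set of points having a neighbourhood on which $2H=s>0$ and $d\theta\neq0$. It contains $U\cap\{H>0\}$, so it is nonempty.

On $W$ we have $E_j=e_j$ and $2\,dH=u\,d\theta$. The set $\{u=0\}$ has no interior in $W$, so $U\cap W$ is dense in $W$. Hence (11) holds on $W$, with $\rho=\alpha(E_1)$.

Since $ds=us\rho\,\eta_1$, equation (11) gives $d\big((\rho-2)/s\big)=0$. Fix a component $W_0$ of $W$. On it $\rho=2+Cs$ for a constant $C$, so
$$d\theta=f(\theta)\,\eta_1 .$$
In particular $\theta(W_0)$ lies in one of the intervals $I$.

We claim that $W_0=\Sigma$. Otherwise there is a path of finite length that lies in $W_0$ except for its endpoint $q\notin W_0$. The form $d\theta/f(\theta)$ has norm one on $W_0$, and $\int d\theta/|f|$ diverges at both ends of $I$. So $\theta$ stays in a compact subinterval of $I$ along the path. It follows that $s(q)>0$ and $d\theta\neq0$ at $q$.

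The functions $2H$ and $\sin\theta$ agree on $W_0$, so they agree to all orders at $q$. As $d\theta\ne0$ at $q$, either the gradient or the Hessian of $\sin\theta$ is nonzero there. Hence, near $q$, the function $H$ is positive and is not constant on any open set. So $U$ is dense near $q$, and Lemma 3 gives $2H=s$ near $q$. Thus $q\in W$, and then $q\in W_0$. This contradiction proves the claim.

On $\Sigma=W_0$ we have $\omega_2=u(1-\rho)=-\frac12f_\theta$. By (7), the form $|f|^{1/2}\eta_2$ is closed, so it equals $dv$ for a function $v$ on $\widetilde\Sigma$. By (8), $S=\operatorname{diag}(f,\,s-f)$ in the frame $e_1,e_2$.

The data of $\psi$ are therefore the pullback of (16) under $h=(\theta,v):\widetilde\Sigma\to I\times\mathbb R$. The fundamental theorem gives (B). This completes the proof of Theorem 1. ∎

**Remark.** Locally, the $\psi_{C,I}$ are the surfaces of [7, Example 3.2]. The curves $\theta=\text{const}$ are horizontal, with geodesic curvature $|1+C\sin\theta|$ in $\mathbb H^2$. They can be circles, horocycles or equidistant curves. So the word "rotational" in [7] must be read as including parabolic and hyperbolic invariance.

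### Proof of Corollary 2

Part 1 is immediate from Theorem 1.

In case (B), the function $\theta$ is smooth on $\Sigma$ and has no critical point, so $\Sigma$ is not closed. In case (A), if $\Sigma$ is closed, then $h$ is a finite covering of $\mathbb T^2$. Together with Proposition 4, this proves part 2.

Such a covering is surjective and $\Psi$ is not injective, so $\psi$ is not injective. This proves part 3. ∎

## 7. The family of [7] in $\widetilde{\mathrm{PSL}}_2(\mathbb R)$

Proposition 6 contradicts the existence claim of [7, Example 3.3]. We therefore check directly that the system defining that example has no solution. We follow the arXiv version of [7].

With $z=x+iy$, $\tau\neq0$, $H_z\ne0$ and $4H^2+\kappa<0$, the system is
$$\big(\log(H^2+\tau^2)\big)_{z\bar z}=\frac{8H^2|H_z|^2}{(H^2+\tau^2)(4H^2+\kappa)}+\frac{H_z^2(H+i\tau)(4H^2+\kappa)}{4|H_z|^2(H^2+\tau^2)},\tag{17}$$
$$\tau(H_x^2-H_y^2)=2HH_xH_y .$$
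As observed in [7], the second equation says that $H_y=F(H)H_x$, where
$$F(H)=-H/\tau\pm\sqrt{1+H^2/\tau^2}.$$
So locally $x+yF(H)=G(H)$ for a function $G$ of one variable.

In [7], $G$ is then chosen as a solution of an ODE that contains the coordinate $y$ as a parameter. But $G$ must be independent of $y$, and this cannot be achieved.

Indeed, $F'$ never vanishes. Using $(H,y)$ as coordinates, we have
$$H_x=\frac1{G'-yF'},\qquad H_{xx}=-\frac{G''-yF''}{(G'-yF')^3},\qquad H_{yy}=2FF'H_x^2+F^2H_{xx}.$$
For a fixed value of $H$, equation (17) is thus an identity between rational functions of $y$. It holds on an interval, so it holds identically.

As $y\to\infty$, the left side of (17) and the first term on the right tend to $0$. The last term is independent of $y$ and has modulus
$$\frac{|4H^2+\kappa|}{4\sqrt{H^2+\tau^2}}\neq0 .$$
Hence the system has no solution, in agreement with Theorem 1.
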